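\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\cal{\mathcal}
\def\op{\operatorname}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\kb}{\bar{k}}

\begin{document}
\title[Symmetric powers of rational elliptic surfaces]{Unirationality of symmetric powers of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14G05, 14M20; Secondary 11G05, 14J26, 14J27}
\keywords{Elliptic surfaces, del Pezzo surfaces of degree one, unirationality, quadratic points}

\begin{abstract}
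Let $k$ be a field of characteristic zero and let
$\E: y^2=x^3+A(t)x+B(t)$ be a non-split elliptic surface over $k$ with
$\deg A\leq 4$ and $\deg B\leq 6$. We prove that the symmetric power
$\E^{(n)}$ is unirational over $k$ for every $n\geq 2$. No starting
point is needed, and nothing is assumed about the Galois action on the
Picard group. In particular, the theorem applies to every del Pezzo
surface of degree one. Over a number field, we show that the symmetric
square of such a del Pezzo surface has the Hilbert property, and that
the rank of the fibres of $\E$ jumps at a non-thin set of quadratic
points of the base. For $k=\Q$, the numbers $t$ of degree at most two at
which the rank jumps are dense in $\R$ and in $\C$. The case $n=1$
remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. We consider the surface
\begin{equation*}
\E:\; y^2=F(x,t):=x^3+A(t)x+B(t),
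\end{equation*}
where $A,\;B\in k[t]$, $\deg A\leq 4$, $\deg B\leq 6$ and
$\Delta:=4A^3+27B^2\neq 0$. We write $E_{t}$ for the fibre over $t$, and
$[N]$ for multiplication by $N$ on the fibres. We call $\E$ a twist
family if $A=ad^2$ and $B=bd^3$ for constants $a,\;b$ and a polynomial
$d$ of degree at most two. If this holds over $\kb$, then it holds over
$k$, since $d$ can be taken monic. The surface is split when $d$ is, in
addition, a square in $\kb[t]$. We always assume that $\E$ is non-split.
Then its closure $S$ in $\PP(1,1,2,3)$ is a del Pezzo surface of degree
one with at most Du Val singularities, and every such surface arises in
this way. A variety is unirational over $k$ if it is dominated by an
affine space through a rational map defined over $k$.

There are two basic questions about $\E$. Is it unirational over $k$? If
$k=\Q$, are there many fibres of positive rank? Ulas
(\cite{Ula}, Conjecture 5.4) conjectured that a non-constant family always
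has a fibre of positive rank. Mazur (\cite{Maz}, Conjecture 4)
conjectured that the parameters of such fibres form either a finite set
or a dense subset of $\R$.

The known answers all need hypotheses on the surface. Ulas \cite{Ula}
constructed rational base changes with non-torsion sections for several
families, among them $y^2=x^3+g(t)$ with $g$ a monic sextic which is not
even. Salgado and van Luijk \cite{SvL}, and Desjardins and Winter
\cite{DW}, proved Zariski density of rational points starting from a
suitable point or fibre. V\'arilly-Alvarado \cite{VA} treated many
isotrivial surfaces, assuming finiteness of Tate--Shafarevich groups. A
smooth $S$ is unirational if its Picard rank over $k$ exceeds one
(Koll\'ar and Mella \cite{KM}), and a singular $S$ is unirational if its
singularity type is neither $A_{1}$ nor $A_{2}$ (Gao \cite{Gao}).
Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP} recently found the
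first unirational smooth examples of Picard rank one and settled the case
$k=\R$. They also showed that their construction does not reach all
surfaces over $\Q$.

In this paper we impose no hypothesis on the surface, and we study its
symmetric powers $\E^{(n)}=\E^{n}/\mathfrak{S}_{n}$. For example, a
$k$-point of $\E^{(2)}$ is a pair of $k$-points or a pair of conjugate
quadratic points. Our main result (Theorem \ref{main}) is that
\begin{center}
\emph{$\E^{(n)}$ is unirational over $k$ for every $n\geq 2$.}
\end{center}
The obvious quadratic points $(x,\;\pm\sqrt{F(x,t)},\;t)$ with $x,\;t\in k$
fill only a surface in the fourfold $\E^{(2)}$, so even the Zariski
density of $\E^{(2)}(k)$ needs a construction. The closest earlier
statement of this kind known to us is Voisin's theorem \cite{Voi} that
the third symmetric power of a smooth cubic hypersurface of dimension at
least two is unirational. We do not prove the case $n=1$, and the
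conjectures of Ulas and Mazur for rational $t$ remain open.

In Section 2 we construct a rational curve on $\E$ over the cubic algebra
defined by the points of order two on a fibre. This gives a Zariski dense
set of $k$-points on $\E^{(3)}$.

In Section 3 we prove the main theorem. Three general points of $\E$ lie
on a unique curve $x=q(t)$ of genus two, and they move in a pencil on it.
By alternating this motion with the maps $[N]$ we parametrize $\E^{(3)}$.
We then use the Jacobian of the same curve to pass from three points to
two.

In Section 4 we prove that the rank jumps at a non-thin set of quadratic
points of the base, and that $\E^{(2)}$ has the Hilbert property when $S$
is smooth. We also prove the density asked for by Mazur, for parameters
of degree at most two.

In Section 5 we give consequences for del Pezzo surfaces of any degree
and for del Pezzo varieties of degree one of any dimension.

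\section{Rational curves on $\E$ over a cubic algebra}

The substitution used below extends the one in the proof of
(\cite{Ula}, Theorem 2.2). Its geometric source is the pencil of curves of
genus one attached to a torsion point of a fibre. This idea is not new;
see \cite{SvL} and \cite{Bul}, and \cite{Shr} for degree two. What we need
is that it works for every surface other than a twist family, and for all
three points of order two at once.

\begin{thm}\label{curve}
Assume that $\E$ is not a twist family. Then for all but finitely many
$t_{0}\in k$ and for every root $\theta_{0}$ of $F(x,t_{0})$ there is a
rational base change $t=\phi(s)$, defined over $k(\theta_{0})$, after which
$\E$ has a non-torsion section $\sigma$ defined over $k(\theta_{0})$.
Moreover, the degree in $s$ of the $x$-coordinate of $N\sigma$ tends to
infinity with $N$.
\end{thm}

\begin{proof}
Let $\Delta(t_{0})\neq 0$ and put $T=t-t_{0}$. There is a unique power
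series $\theta=\sum\theta_{i}T^{i}\in k(\theta_{0})[[T]]$ with constant
term $\theta_{0}$ such that $F(\theta,t)=0$. Let
$p=\theta_{0}+\theta_{1}T+\theta_{2}T^2$ and write
\begin{equation*}
F(p+X,\;t)=X^3+aX^2+bX+g.
\end{equation*}
Here $a=3p$, $b$ and $g$ are polynomials in $T$ of degrees at most
$2,\;4,\;6$. We denote their coefficients by $a_{i},\;b_{i},\;g_{i}$. We have
\begin{equation*}
b_{0}(a_{0}^2-4b_{0})\neq 0,\quad g_{0}=g_{1}=g_{2}=0,\quad
g_{3}=-b_{0}\theta_{3}.
\end{equation*}
Let us put $x=p+cT^2$ and $y=Tw$. The equation of $\E$ becomes
$w^2=\sum_{i=0}^{4}h_{i}T^{i}$, where
\begin{align*}
&h_{0}=b_{0}c,\quad h_{1}=b_{1}c+g_{3},\quad h_{2}=a_{0}c^2+b_{2}c+g_{4},\\
&h_{3}=a_{1}c^2+b_{3}c+g_{5},\quad h_{4}=c^3+a_{2}c^2+b_{4}c+g_{6}.
\end{align*}
We take $c=b_{0}s^2$, so that $h_{0}=(b_{0}s)^2$. With
$M=4h_{0}h_{2}-h_{1}^2$ we put
\begin{equation}\label{w}
w=b_{0}s\Big(1+\frac{h_{1}}{2h_{0}}T+\frac{M}{8h_{0}^2}T^2\Big).
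\end{equation}
Then $w^2-\sum h_{i}T^{i}$ is divisible by $T^3$, and its remaining root is
\begin{equation}\label{T}
T=\frac{8h_{0}(h_{1}M-8h_{0}^2h_{3})}{64h_{0}^3h_{4}-M^2}=:\phi(s)-t_{0}.
\end{equation}
Let $\sigma=(p+cT^2,\;Tw)$, with $T$ given by (\ref{T}). We claim that, for
all but finitely many $t_{0}$, the function (\ref{T}) is well defined and
\begin{equation}\label{place}
Tw\neq 0,\quad\text{and } T,\;cT^2,\;Tw \text{ have a common zero } s_{0}\in\{0,\infty\}.
\end{equation}

Suppose first that $\theta$ is not a polynomial of degree at most two.
Then its third derivative is a nonzero algebraic function of $t$. After
excluding finitely many $t_{0}$ we have $g_{3}\neq 0$. As $s\to 0$ we have
$M\to -g_{3}^2$, so that
\begin{equation*}
T=\frac{8h_{0}}{g_{3}}\,(1+O(s^2)),\quad w=-3b_{0}s\,(1+O(s^2)).
\end{equation*}
Thus (\ref{place}) holds with $s_{0}=0$.

Suppose next that $\theta=p$, so that $g=0$. The denominator in (\ref{T}) is
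a polynomial of degree six in $c$ with leading coefficient
$16b_{0}^2(4b_{0}-a_{0}^2)$. The numerator equals
\begin{equation}\label{num}
8b_{0}c^4\big(4b_{0}(a_{0}b_{1}-2a_{1}b_{0})c-(b_{1}^3-4b_{0}b_{1}b_{2}+8b_{0}^2b_{3})\big).
\end{equation}
It is zero exactly when $ab'-2a'b$ and $(\sqrt{b})'''$ both vanish at
$t_{0}$. As polynomials in $t$, the pair $a,\;b$ depends only on the root
$\theta$. So if (\ref{num}) were zero for infinitely many $t_{0}$, we would
have $b=d^2$ with $d\in\kb[t]$, $\deg d\leq 2$, and $a=3\theta$ would be a
constant multiple of $d$. Then $\E$ would be a twist family. We may
therefore assume that $T\neq 0$. As $s\to\infty$ we have $T=O(s^{-2})$,
$h_{1}/h_{0}=O(1)$ and $M/h_{0}^2=O(s^2)$. Hence $w=b_{0}s(1+O(s^{-2}))$,
and (\ref{place}) holds with $s_{0}=\infty$.

By (\ref{place}) the function $\phi$ is not constant, the curve
$E_{\phi(s)}$ has good reduction at $s_{0}$, and $\sigma$ reduces there to
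the point $(\theta_{0},0)$ of order two. Since $Tw\neq 0$, the point
$2\sigma$ is a nonzero element of the kernel of reduction. This kernel is
torsion-free in characteristic zero, so $\sigma$ is non-torsion.

If the curve $E_{\phi(s)}$ were constant over $\kb(s)$, then all its points
would be constant and reduction at $s_{0}$ would be injective. So the curve
is not constant, and $\sigma$ has positive canonical height
(\cite{Sil}, Theorem III.4.3). This gives the last assertion.
\end{proof}

From this theorem we obtain the starting points for our parametrization.

\begin{cor}\label{dense}
If $\E$ is not a twist family, then $\E^{(3)}(k)$ is Zariski dense in
$\E^{(3)}$.
\end{cor}

\begin{proof}
Choose $t_{0}$ as in Theorem \ref{curve}. Let
$\sigma_{1},\;\sigma_{2},\;\sigma_{3}:\A^1\dashrightarrow\E$ be the curves
given by the three roots of $F(x,t_{0})$. Formulas (\ref{w}) and (\ref{T})
make sense over the \'etale algebra $L=k[x]/(F(x,t_{0}))$. Hence, if
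$s_{1},\;s_{2},\;s_{3}\in\kb$ are the three images of an element of $L$, then
the triple
\begin{equation}\label{triple}
\big(N\sigma_{1}(s_{1}),\;N\sigma_{2}(s_{2}),\;N\sigma_{3}(s_{3})\big)
\end{equation}
gives a $k$-point of $\E^{(3)}$ whenever it is defined. The algebra $L$ is
Zariski dense in $\kb^3$. It is therefore enough to show that a nonzero
regular function $G$ on the affine variety $\E^3$ does not vanish
identically on (\ref{triple}) when $N$ is large.

We have $G\in V\otimes V\otimes V$ for a finite-dimensional subspace
$V\subset\kb[\E]$. Suppose that a nonzero element $G_{0}(x,t)+G_{1}(x,t)y$
of $V$ vanishes on $N\sigma_{i}$. Then the $x$-coordinate of $N\sigma_{i}$
is a root of $(G_{0}^2-G_{1}^2F)(x,\phi_{i}(s))$. This is a nonzero
polynomial in $x$ whose coefficients have bounded degree in $s$. So the
degree of this coordinate is bounded, and by Theorem \ref{curve} so is $N$.
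For large $N$ the three restriction maps $V\to\kb(s_{i})$ are thus
injective, and so is their tensor product.
\end{proof}

\section{Unirationality of $\E^{(n)}$}

Let $D$ be a triple of points $P_{i}=(x_{i},\;y_{i},\;t_{i})$ on $\E$ such
that the $t_{i}$ are distinct and $y_{i}\Delta(t_{i})\neq 0$. Let
$u=\prod(t-t_{i})$, and let $q,\;r$ be the polynomials of degree at most
two with $q(t_{i})=x_{i}$ and $r(t_{i})=y_{i}$. Then $r^2-F(q,t)=uv$ with
$\deg v\leq 3$. This is the Jacobi--Mumford description \cite{Mum} of $D$
as a divisor on the curve
\begin{equation*}
C_{q}:\; y^2=F(q(t),t),
\end{equation*}
which is cut out on $S$ by $x=q(t)$. For every $\lambda$ we have the
identity
\begin{equation}\label{pencil}
(r+\lambda v)^2-F(q,t)=(u+2\lambda r+\lambda^2v)\,v.
\end{equation}
Let $\Lambda(D,\lambda)$ be the triple of points
$(q(\tau),\;r(\tau)+\lambda v(\tau),\;\tau)$, where $\tau$ runs over the
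roots of $u+2\lambda r+\lambda^2v$. We obtain a rational map
\begin{equation*}
\Lambda:\;\E^{(3)}\times\A^1\dashrightarrow\E^{(3)}
\end{equation*}
over $k$. It is regular at $(D,0)$, and $\Lambda(D,0)=D$. Let $\xi$ be the
vector field $-\partial\Lambda/\partial\lambda$ at $\lambda=0$. In the local
coordinates $t_{i},\;x_{i}$ it is given by
\begin{equation}\label{xi}
dt_{i}(\xi)=\frac{2y_{i}}{u'(t_{i})},\quad
dx_{i}(\xi)=\frac{2y_{i}\,q'(t_{i})}{u'(t_{i})}.
\end{equation}

The map $[N]$ acts on $\E^{(3)}$. If $D$ and $[N]D$ both satisfy the
conditions above, then $[N]$ is \'etale at $D$, and we put
$\xi_{N}(D)=(d[N])^{-1}\xi([N]D)$. The following theorem is the main step
of our argument.

\begin{thm}\label{span}
If $\E$ is not a twist family, then there are positive integers
$N_{1},\;\ldots,\;N_{6}$ such that $\xi_{N_{1}},\;\ldots,\;\xi_{N_{6}}$ are
linearly independent on a dense open subset of $\E^{(3)}$.
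\end{thm}

\begin{proof}
The coefficients of $A$ and $B$ generate a field which embeds in $\C$, so
we may assume that $k=\C$. It is enough to find one point at which all the
$\xi_{N}$ are defined and span the tangent space.

We first choose distinct $t_{1},\;t_{2},\;t_{3}$ with $\Delta(t_{i})\neq 0$.
If $3A'B-2AB'\neq 0$, we require that this polynomial vanishes at none of
the $t_{i}$. If $3A'B-2AB'=0$, then $A^3$ and $B^2$ are constant multiples
of $\Delta$. In this case the linear map
\begin{equation*}
\cal{D}:\;f\mapsto f'-\frac{\Delta'}{6\Delta}\,f
\end{equation*}
is injective on polynomials of degree at most two. Indeed, $\cal{D}f=0$ with
$f\neq 0$ would make $\Delta$ a constant multiple of $f^6$, and $\E$ a twist
family. So in this case we can require that the three functionals
$f\mapsto(\cal{D}f)(t_{i})$ are linearly independent.

Near each $t_{i}$ we uniformize the fibres by $x=\wp(z,t)$ and
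$2y=\wp_{z}(z,t)$, where
\begin{equation}\label{laurent}
\wp(z,t)=z^{-2}-\frac{A(t)}{5}z^2-\frac{B(t)}{7}z^4+\cdots
\end{equation}
and subscripts $z,\;t$ denote partial derivatives. Let $\Gamma_{i}$ be the
period lattice at $t_{i}$. By Kronecker's theorem we can choose
$z=(z_{1},z_{2},z_{3})\in\C^3$ whose positive multiples are dense in the
torus $\prod\C/\Gamma_{i}$. All the $\xi_{N}$ are defined at the
corresponding point of $\E^{(3)}$.

Let $L_{1},\;L_{2},\;L_{3}$ be the quadratic polynomials with
$L_{j}(t_{j})=1$ and $L_{j}(t_{i})=0$ for $i\neq j$. In the coordinates
$t_{i},\;z_{i}$ the map $[N]$ multiplies each $z_{i}$ by $N$. Since
$dx=\wp_{z}dz+\wp_{t}dt$, formula (\ref{xi}) gives
\begin{align*}
&u'(t_{i})\,dt_{i}(\xi_{N})=\wp_{z}(Nz_{i},t_{i}),\\
&u'(t_{i})\,dz_{i}(\xi_{N})=\frac{1}{N}\Big(\sum_{j}L_{j}'(t_{i})\wp(Nz_{j},t_{j})-\wp_{t}(Nz_{i},t_{i})\Big).
\end{align*}
Suppose that the covector $\sum_{i}u'(t_{i})(\alpha_{i}dt_{i}+\beta_{i}dz_{i})$
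vanishes on every $\xi_{N}$. We have to show that all $\alpha_{i}$ and
$\beta_{i}$ are zero.

Let $\delta_{i}(w)=\mu_{i}w+\nu_{i}\bar{w}$ be the $\R$-linear map which sends
$\omega(t_{i})$ to $\omega'(t_{i})$ for every period $\omega(t)$.
Differentiating $\wp(w+\omega(t),t)=\wp(w,t)$ with respect to $t$, we see
that the function
\begin{equation*}
H_{i}(w)=\wp_{t}(w,t_{i})+\delta_{i}(w)\wp_{z}(w,t_{i})
\end{equation*}
is $\Gamma_{i}$-periodic. Put $\gamma_{j}=\sum_{i}\beta_{i}L_{j}'(t_{i})$.
Because $\delta_{i}(Nz_{i})=N\delta_{i}(z_{i})$, our assumption says that
\begin{equation}\label{relation}
\sum_{i}\big(\alpha_{i}+\beta_{i}\delta_{i}(z_{i})\big)\wp_{z}(w_{i},t_{i})
+\frac{1}{N}\sum_{i}\big(\gamma_{i}\wp(w_{i},t_{i})-\beta_{i}H_{i}(w_{i})\big)=0
\end{equation}
for $w=Nz$ and all $N\geq 1$.

Both sums in (\ref{relation}) are continuous functions on the part of the
torus where all $w_{i}\neq 0$. Every point of this part is a limit of
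points $Nz$ with $N\to\infty$. Hence the first sum vanishes identically,
which gives
\begin{equation}\label{alpha}
\alpha_{i}=-\beta_{i}\delta_{i}(z_{i}).
\end{equation}
The second sum then vanishes at every $Nz$, and so it also vanishes
identically. Its three terms depend on different variables, so each of them
is constant. By (\ref{laurent}), as $w\to 0$ we have
\begin{equation*}
\gamma_{i}\wp(w,t_{i})-\beta_{i}H_{i}(w)
=(\gamma_{i}+2\beta_{i}\mu_{i})w^{-2}+2\beta_{i}\nu_{i}\bar{w}w^{-3}+O(|w|^2).
\end{equation*}
Therefore $\gamma_{i}=-2\beta_{i}\mu_{i}$, $\beta_{i}\nu_{i}=0$, and the
constant is zero. If $\beta_{i}\neq 0$, this means that
$\wp_{t}+\mu_{i}(w\wp_{z}+2\wp)=0$ at $t=t_{i}$. The coefficients of $w^2$
and $w^4$ then give
\begin{equation}\label{AB}
A'(t_{i})=-4\mu_{i}A(t_{i}),\quad B'(t_{i})=-6\mu_{i}B(t_{i}).
\end{equation}

If $3A'B-2AB'\neq 0$, then (\ref{AB}) contradicts the choice of $t_{i}$, so
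all $\beta_{i}$ are zero. Suppose that $3A'B-2AB'=0$. From (\ref{AB}) we get
$\Delta'(t_{i})=-12\mu_{i}\Delta(t_{i})$ whenever $\beta_{i}\neq 0$. Thus
$\gamma_{j}=\beta_{j}\Delta'(t_{j})/(6\Delta(t_{j}))$ for every $j$,
including those with $\beta_{j}=0$. This can be written as
\begin{equation*}
\sum_{i}\beta_{i}(\cal{D}L_{j})(t_{i})=0,\quad j=1,\;2,\;3.
\end{equation*}
By the choice of the $t_{i}$, again all $\beta_{i}$ are zero. In both cases
(\ref{alpha}) shows that all $\alpha_{i}$ are zero.
\end{proof}

To pass from three points to two we use the Jacobians of the curves
$C_{q}$. Let $O\in S$ be the common point of all fibres. Let
$S^{\circ}\subset S\setminus\{O\}$ be the open set on which the projection
$t$ to $\PP^1$ is smooth. Its complement in $S$ is finite. Let
$\cal{Q}\subset\A^3$ be the open set of those $q$ for which $F(q(t),t)$ is
separable of degree six and $C_{q}\subset S^{\circ}$.

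The set $\cal{Q}$ is not empty. Indeed, a multiple root at a given $t$ with
$\Delta(t)\neq 0$ imposes two conditions on $q$, one on $q(t)$ and one on
$q'(t)$. A root at one of the finitely many zeros of $\Delta$ or at
infinity imposes one condition, and so does passing through a given point.

For $q\in\cal{Q}$ the curve $C_{q}$ is smooth of genus two, and its canonical
class $K$ is the class of a fibre of $t$. Let $\J\to\cal{Q}$ be the family of
the Jacobians $J_{q}$, and let $\J^{*}$ be the complement of its zero section.
By the Riemann--Roch theorem, a nonzero point of $J_{q}$ equals $D-K$ for a
unique effective divisor $D$ of degree two. Sending it to $D$ gives a
rational map over $k$,
\begin{equation}\label{psi}
\psi:\;\J\dashrightarrow\E^{(2)}.
\end{equation}
Two general points of $\E$ lie on a one-parameter family of curves $C_{q}$,
so $\psi$ is dominant.

We can now prove our main result.

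\begin{thm}\label{main}
Let $k$ be any field of characteristic zero and let $\E$ be non-split. Then
$\E^{(n)}$ is unirational over $k$ for every $n\geq 2$. The variety $\J$ is
also unirational over $k$.
\end{thm}

\begin{proof}
We begin with $n=3$ and assume that $\E$ is not a twist family. For
$j=0,\;\ldots,\;6$ we construct a dominant rational map over $k$,
\begin{equation*}
\Theta_{j}:\;\E^{(3)}\times\A^{j}\dashrightarrow\E^{(3)},
\end{equation*}
whose partial differential along $\A^{j}$ has rank $j$ at a general point.
Let $\Theta_{0}$ be the identity.

Suppose that $\Theta_{j}$ is constructed and $j<6$. Choose a geometric point
$(D,a)$ at which the rank is $j$ and such that $P=\Theta_{j}(D,a)$ lies in the
open set of Theorem \ref{span}. This is possible because $\Theta_{j}$ is
dominant. Let $V$ be the image of the partial differential at $(D,a)$. Since
$\dim V<6$, there is $N\in\{N_{1},\ldots,N_{6}\}$ with $\xi_{N}(P)\notin V$.
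We put
\begin{equation*}
\Theta_{j+1}(D,a,\lambda)=\Lambda\big([N]\Theta_{j}(D,a),\;\lambda\big).
\end{equation*}
This map is defined over $k$. It is dominant, because its restriction to
$\lambda=0$ is $[N]\circ\Theta_{j}$. At $(D,a,0)$ the image of its partial
differential is spanned by $d[N](V)$ and $d[N](\xi_{N}(P))$, so it has
dimension $j+1$. This completes the induction.

It follows that $\Theta_{6}(D,\cdot):\A^6\dashrightarrow\E^{(3)}$ is dominant
for all $D$ in a dense open subset of $\E^{(3)}$. By Corollary \ref{dense}
this subset contains a $k$-point. Hence $\E^{(3)}$ is unirational over $k$.

Now let $\E$ be a twist family. It is birational to $d(t)Y^2=X^3+aX+b$. Let
$Q$ be the binary quadratic form with $Q(1,t)=d(t)$. It is nondegenerate,
because $\E$ is non-split. Putting $Y_{0}=Y$ and $Y_{1}=tY$, we see that $\E$
is birational to the cubic surface
\begin{equation*}
Q(Y_{0},Y_{1})Z=X^3+aXZ^2+bZ^3.
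\end{equation*}
The only singularities of this surface are the two double points
$X=Z=Q=0$. So it is geometrically integral and is not a cone, and it has
smooth $k$-points on the line $X=Z=0$. Over a perfect field such a cubic
surface is unirational (\cite{Kol}, Theorem 1.2). Thus $\E$ and $\E^{(3)}$ are
unirational over $k$.

In both cases, a general triple $D$ determines $q\in\cal{Q}$ and the point
$2D-3K\in J_{q}$. Every class of degree three on a curve of genus two is
effective, and multiplication by two is surjective on $J_{q}$. So we obtain a
dominant map $\E^{(3)}\dashrightarrow\J$ over $k$. Hence $\J$ is unirational
over $k$, and by (\ref{psi}) so is $\E^{(2)}$.

Finally, every $n\geq 2$ has the form $2i+3j$ with $i,\;j\geq 0$, and
$\E^{(n)}$ is dominated by $(\E^{(2)})^{i}\times(\E^{(3)})^{j}$.
\end{proof}

\section{Some results on fibres over quadratic points}

In this section $k$ is a number field. We say that the rank jumps at
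$\tau\in\kb$ if $\Delta(\tau)\neq 0$ and the rank of $E_{\tau}(k(\tau))$ is
larger than the rank of the group of sections of $\E$ over $k$. In
particular, the rank of $E_{\tau}(k(\tau))$ is then positive.

Let $X$ be a normal, geometrically irreducible variety. By a cover we mean a
finite surjective morphism $f:Y\to X$ of degree at least two, with $Y$ normal
and geometrically irreducible. A subset of $X(k)$ is thin if it lies in the
union of a proper closed subset and finitely many sets $f(Y(k))$. By
Hilbert's irreducibility theorem $k^{j}$ is not thin. Moreover, the
complement of a thin subset of $\Q^{j}$ is dense in $\R^{j}$
(\cite{Ser2}, Chapter 3).

We will use the following consequence of N\'eron's specialization theorem;
compare \cite{CT}.

\begin{rem}\label{neron}
{\rm Let $\Phi:\A^{j}\dashrightarrow\E^{(2)}$ be a dominant map over $k$. Then
for all $a\in k^{j}$ outside a thin set, the rank jumps at the
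$t$-coordinates of both points of $\Phi(a)$.

Indeed, let $\cal{K}=k(\A^{j})$, and let $P$ be one of the two points in the
generic value of $\Phi$, with $t$-coordinate $\tau$. The two $t$-coordinates are
distinct, so $P\in E_{\tau}(\cal{K}(\tau))$. Since $\Phi$ is dominant, $P$ lies on
no curve of $\E$ defined over $\kb$. So no nonzero multiple of $P$ comes from a
section. N\'eron's theorem (\cite{Ser1}, Section 11.1) says that specialization
of the $\cal{K}$-points of an abelian variety is injective outside a thin set.
We apply it to the Weil restriction of $E_{\tau}$ from $\cal{K}(\tau)$ to
$\cal{K}$. If this extension is quadratic, we also remove the thin set where it
splits.}
\end{rem}

Loughran and Salgado \cite{LS} proved that the rank jumps at a non-thin set
of rational points for certain classes of elliptic surfaces. For quadratic
points we can treat every $\E$. We identify binary quadratic forms, up to
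scaling, with points of $\PP^2$.

\begin{thm}\label{hilbert}
\noindent
\begin{enumerate}
\item The set of irreducible forms $u\in\PP^2(k)$ at whose roots the rank jumps
is not thin.
\item If $S$ is smooth, then $\E^{(2)}(k)$ is not thin.
\end{enumerate}
\end{thm}

\begin{proof}
Let $U$ be the open subset of the Hilbert scheme of two points on $S^{\circ}$
consisting of the subschemes $D$ which $t$ embeds in $\PP^1$. It is smooth
and birational to $\E^{(2)}$. Since $t:S^{\circ}\to\PP^1$ is smooth and
surjective, so is the induced map $\rho:U\to\PP^2$. The generic fibre of
$\rho$ is geometrically irreducible. Let
\begin{equation*}
\cal{P}=\{(q,D)\in\A^3\times U:\;D\subset C_{q}\}.
\end{equation*}
The subscheme $D$ determines $q$ up to adding a multiple of the form $\rho(D)$.
Hence $\cal{P}\to U$ is a bundle of affine lines. The part of $\cal{P}$ over
$\cal{Q}$ is $\J^{*}$. So $\psi$ extends to a smooth morphism $\J^{*}\to U$
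with geometrically irreducible generic fibre.

By Theorem \ref{main} there is a dominant map $\Phi:\A^6\dashrightarrow\J$
over $k$. For $m\geq 1$ let $m_{\J}$ be multiplication by $m$ on $\J$, and put
\begin{equation*}
\Phi_{m}=\psi\circ m_{\J}\circ\Phi:\;\A^6\dashrightarrow U.
\end{equation*}
We first prove two geometric claims, working over $\kb$.

\medskip

\emph{Claim 1. The preimage $Z'\subset\cal{P}$ of a prime divisor $Z\subset U$
dominates $\A^3$.}

The variety $Z'$ is irreducible of dimension four. Let $W$ be the closure of
its image in $\A^3$, and suppose that $\dim W\leq 2$. Since $W$ contains lines,
a general $q\in W$ has $F(q(t),t)\neq 0$. The fibre $Z'_{q}$ has dimension at
least two. A subscheme $D\subset C_{q}$ with $\rho(D)=u$ is given by a square
root of the sextic form $F(q,t)$ modulo $u$. There are finitely many such
roots, unless $u$ is a square dividing this form. There are only finitely
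many such $u$, and for each of them the roots form a line. Hence
$\rho(Z'_{q})$ is dense in $\PP^2$. But $W$ contains the line $q+\kb u$ for
every $u\in\rho(Z'_{q})$. So $W=\A^3$, a contradiction.

\medskip

\emph{Claim 2. If a cover $Y\to U$ is ramified along a divisor, then for all
large $m$ the map $\Phi_{m}$ does not lift to a rational map
$\A^6\dashrightarrow Y$.}

Let $e$ be the degree of the cover. By the properties of $\psi$, the variety
$Y\times_{U}\J^{*}$ is normal and irreducible. By Claim 1 it is ramified over
$\J^{*}$ along a divisor which dominates $\cal{Q}$. Let $J$ be the geometric
generic fibre of $\J\to\cal{Q}$, and fix an ample class $H$ on $J$. The
components of the geometric generic fibre of $Y\times_{U}\J^{*}\to\cal{Q}$ are
Galois conjugate. So the normalization $f_{1}:Y_{1}\to J$ of $J$ in any one
of them is ramified along a curve, and $\deg f_{1}\leq e$.

Choose a closed point of the generic fibre of $\Phi$ at which $\Phi$ is defined.
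Its residue field is a finite extension of the function field of $\J$. Passing
to the geometric generic fibre over $\cal{Q}$, we obtain a finite surjective
map $g:X\to J$ from an irreducible normal surface. This map does not depend on
$m$.

Suppose that $\Phi_{m}$ lifts to $Y$. Since $Y\to U$ is finite and $\A^6$ is
normal, the lift is defined wherever $\Phi_{m}$ is, and in particular at the
chosen point. So $m_{\J}\circ g=f_{1}\circ h$ for one of the surfaces $Y_{1}$
and a finite map $h:X\to Y_{1}$. Comparing degrees gives $\deg h\geq m^4/e$.
Let $R\subset Y_{1}$ be a ramification curve of $f_{1}$, and let $R_{g}$ be the
ramification divisor of $g$. As $m_{\J}$ is \'etale, we have $h^{*}R\leq R_{g}$.
Since $m_{\J}^{*}H$ is numerically equivalent to $m^2H$, we get
\begin{equation*}
\frac{m^4}{e}\leq(\deg h)\,(R\cdot f_{1}^{*}H)=h^{*}R\cdot g^{*}m_{\J}^{*}H
\leq m^2\,(R_{g}\cdot g^{*}H).
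\end{equation*}
This bounds $m$ and proves the claim.

\medskip

If $\Phi_{m}$ does not lift to a cover $f:Y\to U$, then the set of $a\in k^6$ with
$\Phi_{m}(a)\in f(Y(k))$ is thin. We use this in both parts.

\medskip

Proof of part (1).

Suppose that our set is thin. Its union with the set of reducible forms is then
also thin. So this union lies in a set $\cal{T}$ made of a proper closed subset
and the images of the $k$-points of finitely many covers of $\PP^2$. Each of
these covers is ramified along a curve. By the properties of $\rho$, its
pull-back to $U$ is a cover ramified along a divisor. Choose $m$ so large that
Claim 2 applies to all these pull-backs. Then $\rho(\Phi_{m}(a))\notin\cal{T}$
for $a\in k^6$ outside a thin set. But by Remark \ref{neron} we have
$\rho(\Phi_{m}(a))\in\cal{T}$ for $a$ outside a thin set. This contradicts
Hilbert's irreducibility theorem.

\medskip

Proof of part (2).

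It is enough to show that $U(\C)$ is simply connected. Then, by purity of the
branch locus, every cover of $U$ is ramified along a divisor. Given a thin subset
of $U(k)$, Claim 2 shows that for large $m$ it misses $\Phi_{m}(a)$ for all $a$
outside a thin set.

Let $E\subset S$ be a smooth fibre. Since $S$ is simply connected, the group
$\pi_{1}(S\setminus E)$ is normally generated by a small loop around $E$. A
$(-1)$-curve on $S$ meets $E$ transversally in one point, and the loop contracts
inside the rest of this curve. So $S\setminus E$ is simply connected. Removing
finitely many points does not change the fundamental group, so $S^{\circ}$ and
$S^{\circ}\setminus E$ are simply connected too.

Let $\widetilde{U}=\{(P,P')\in S^{\circ}\times S^{\circ}:\;t(P)\neq t(P')\}$.
The first projection $\widetilde{U}\to S^{\circ}$ is smooth and surjective, with
connected general fibre $S^{\circ}\setminus E$. For such a map the sequence
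\begin{equation*}
\pi_{1}(S^{\circ}\setminus E)\to\pi_{1}(\widetilde{U})\to\pi_{1}(S^{\circ})\to 1
\end{equation*}
is exact (\cite{Nor}, Lemma 1.5). Hence $\widetilde{U}$ is simply connected. It
is an \'etale double cover of the open set of reduced subschemes in $U$. So
$\pi_{1}(U)$ has order at most two, with equality only if this double cover
extends to an \'etale cover of $U$. But it is given by the square root of the
discriminant of $\rho(D)$. Since $\rho$ is smooth and surjective, this
discriminant has a simple zero along a divisor of $U$. Thus $\pi_{1}(U)$ is
trivial.
\end{proof}

We now turn to Mazur's question about the real topology.

\begin{thm}\label{real}
Let $k=\Q$. The monic quadratic polynomials $u\in\Q[t]$ such that the rank jumps
at both roots of $u$ are dense in the space of all real monic quadratic
polynomials. In particular, the numbers $\tau$ of degree at most two for which
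$E_{\tau}(\Q(\tau))$ has positive rank are dense in $\C$, and the real ones are
dense in $\R$.
\end{thm}

\begin{proof}
Let $\cal{A}\subset\E^{(2)}(\R)$ be the closure of the union of the sets
$\Phi(\R^{j})$, taken over all dominant maps
$\Phi:\A^{j}\dashrightarrow\E^{(2)}$ defined over $\Q$. By Remark \ref{neron} it
is enough to show that $\cal{A}$ has a point above each $u$ in a dense set of real
monic quadratics.

The set $\cal{A}$ is stable under $[N]$ wherever this map is defined. It is also
stable under a second operation. Let $D$ be a pair with distinct $t$-coordinates,
let $u_{D}$ be the monic quadratic vanishing at them, and let $q_{D}$ be the
polynomial of degree at most one interpolating the $x$-coordinates. Define
$\Psi_{m}(D,\lambda)$ as the effective divisor in the class $m(D-K)+K$ on
$C_{q_{D}+\lambda u_{D}}$. This is a dominant map
$\E^{(2)}\times\A^1\dashrightarrow\E^{(2)}$ over $\Q$. Composing it with the maps
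$\Phi$, we see that $\Psi_{m}(D,\lambda)\in\cal{A}$ for $D\in\cal{A}$ and
$\lambda\in\R$, wherever it is defined.

We will twice use the following fact. If $V$ is a nonempty open subset of a compact
abelian Lie group $G$, then for some $N$ the image of $V$ under multiplication by
$N$ contains the identity component $G^{0}$. This holds because $V$ contains a
torsion point.

For a real separable $u$ coprime to $\Delta$, the real pairs above $u$ form a compact
Lie group $G_{u}$, once we include the origins of the fibres. It is
$E_{\tau}(\R)\times E_{\tau'}(\R)$ if the roots $\tau,\;\tau'$ are real, and
$E_{\tau}(\C)$ otherwise. These groups form a locally trivial family. By Theorem
\ref{main} the set $\cal{A}$ has an interior point. Applying a suitable $[N]$, we
find a nonempty open set $\Omega$ of real quadratics such that, for $u\in\Omega$,
every pair of affine points in $G_{u}^{0}$ belongs to $\cal{A}$.

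Take a large real $c$, and take $q\in\cal{Q}(\R)$ close to $c(1+t^2)$. Then
$F(x,t)>0$ for all real $t$ and $x\geq q(t)$, and $F(q(t),t)$ has positive leading
coefficient. So every real point of $C_{q}$ on a smooth fibre lies on the identity
component of that fibre. Hence all real pairs on $C_{q}$ above $\Omega$ belong to
$\cal{A}$. Their classes $D-K$ form a nonempty open subset of $J_{q}(\R)$. Applying a
suitable $\Psi_{m}$, we conclude that $\cal{A}$ contains every real pair
$D\subset C_{q}$ with distinct finite $t$-coordinates such that
$D-K\in J_{q}(\R)^{0}$.

It remains to see that the last condition always holds. The curve $C_{q}(\R)$ is
connected: the function $y/t^3$ is regular at infinity, so the branch $y>0$ joins the
branch $y<0$ there. Thus the divisors $P+P'$ with $P,\;P'$ real form a connected set,
which contains the class $K$. The divisors $P+\bar{P}$ with $P\in C_{q}(\C)$ form a
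connected set which meets the first one. So every real pair has
$D-K\in J_{q}(\R)^{0}$. Since $F(q(t),t)>0$ on $\R$, there is a real pair on $C_{q}$
above every real separable $u$. This proves the theorem.
\end{proof}

\section{Symmetric powers of some del Pezzo varieties}

It is not known whether every del Pezzo surface with a rational point is unirational.
Apart from degree one, some cases in degree two are still open; see \cite{Gao} and
\cite{Shr}. For the higher symmetric powers we obtain a complete answer in
characteristic zero.

\begin{cor}\label{dp}
Let $X$ be a smooth del Pezzo surface of any degree over a field $k$ of
characteristic zero, with $X(k)\neq\emptyset$. Then $X^{(n)}$ is unirational over $k$
for every $n\geq 2$.
\end{cor}

\begin{proof}
In degree at least three $X$ itself is unirational (\cite{Man}, \cite{Kol}). Degree one
is Theorem \ref{main}. In degree two we blow up a $k$-point $P$. Since $-K_{X}$ is ample
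and base point free, we have $-K_{X}\cdot C\geq\op{mult}_{P}C$ for every curve $C$. So
the blow-up has a nef anticanonical class of square one. Its anticanonical model is a
del Pezzo surface of degree one with at most Du Val singularities, and Theorem
\ref{main} applies to it.
\end{proof}

Because the field in Theorem \ref{main} is arbitrary, we can also apply it in families.

\begin{cor}\label{higher}
Let $m\geq 3$, and let $X\subset\PP(1,\ldots,1,2,3)$ be a smooth variety
$y^2=x^3+Ax+B$, where $A,\;B\in k[t_{1},\ldots,t_{m}]$ are forms of degrees four and
six. Then $X^{(2)}$ is unirational over $k$.
\end{cor}

\begin{proof}
Two general points of $X$ determine a line in $\PP^{m-1}$. This gives a dominant map from
$X^{(2)}$ to the Grassmannian of lines, whose function field $\cal{K}$ is purely
transcendental over $k$. By Bertini's theorem the generic line cuts out on $X$ a smooth
del Pezzo surface of degree one over $\cal{K}$. The generic fibre of our map is birational
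to the symmetric square of this surface. So it is unirational over $\cal{K}$.
\end{proof}

Finally, Theorem \ref{main} changes what is needed for the open case $n=1$. To prove that
$\E$ is unirational over $k$, it is now enough to find a dominant rational map over $k$
from some product $\E^{(n_{1})}\times\cdots\times\E^{(n_{j})}$, with all $n_{i}\geq 2$, to
$\E$. No rational point has to be found first. On a cubic surface the chord construction is
such a map, and Alexeev and Schreieder \cite{AS} have recently shown how to pass there from
a point of degree four to a rational point. We have not found a construction of this kind in
degree one, which leaves the following

\begin{ques}
Is there, for every smooth del Pezzo surface $S$ of degree one over $k$, an integer
$n\geq 2$ and a dominant rational map $S^{(n)}\dashrightarrow S$ defined over $k$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AS} V. Alexeev, S. Schreieder, {\it Two proofs of the Cassels--Swinnerton-Dyer
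conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem{Bul} J. Bulthuis, {\it Rational points on del Pezzo surfaces of degree one},
Master's thesis, Universiteit Leiden, 2018.

\bibitem{CLOP} I. Cheltsov, K. Loginov, D. Orlov, Yu. Prokhorov, {\it Unirational del Pezzo
surfaces of degree one}, arXiv:2608.15435.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, {\it Point g\'en\'erique et saut du rang du groupe de
Mordell--Weil}, Acta Arith. 196 (2020), 93--108.

\bibitem{DW} J. Desjardins, R. Winter, {\it Density of rational points on a family of del Pezzo
surfaces of degree one}, Adv. Math. 405 (2022), 108489.

\bibitem{Gao} R. Gao, {\it Generalized Iskovskikh surfaces and unirationality of del Pezzo
surfaces of degree $2$}, arXiv:2610.39284.

\bibitem{Kol} J. Koll\'ar, {\it Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1
(2002), 467--476.

\bibitem{KM} J. Koll\'ar, M. Mella, {\it Quadratic families of elliptic curves and unirationality
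of degree $1$ conic bundles}, Amer. J. Math. 139 (2017), 915--936.

\bibitem{LS} D. Loughran, C. Salgado, {\it Rank jumps on elliptic surfaces and the Hilbert
property}, Ann. Inst. Fourier 72 (2022), 617--638.

\bibitem{Man} Yu. I. Manin, {\it Cubic Forms: Algebra, Geometry, Arithmetic}, 2nd ed.,
North-Holland, Amsterdam, 1986.

\bibitem{Maz} B. Mazur, {\it The topology of rational points}, Experiment. Math. 1 (1992), 35--45.

\bibitem{Mum} D. Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{Nor} M. V. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm.
Sup. (4) 16 (1983), 305--344.

\bibitem{SvL} C. Salgado, R. van Luijk, {\it Density of rational points on del Pezzo surfaces of
degree one}, Adv. Math. 261 (2014), 154--199.

\bibitem{Ser1} J.-P. Serre, {\it Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg,
Braunschweig, 1997.

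\bibitem{Ser2} J.-P. Serre, {\it Topics in Galois Theory}, 2nd ed., A K Peters, Wellesley, 2008.

\bibitem{Shr} C. Shramov, {\it Unirationality of del Pezzo surfaces of degree $2$ from ramification
points}, arXiv:2612.27100.

\bibitem{Sil} J. H. Silverman, {\it Advanced Topics in the Arithmetic of Elliptic Curves}, Springer,
New York, 1994.

\bibitem{Ula} M. Ulas, {\it Rational points on certain elliptic surfaces}, Acta Arith. 129 (2007),
167--185.

\bibitem{VA} A. V\'arilly-Alvarado, {\it Density of rational points on isotrivial rational elliptic
surfaces}, Algebra Number Theory 5 (2011), 659--690.

\bibitem{Voi} C. Voisin, {\it Rank $2$ vector bundles and degrees of points of del Pezzo surfaces},
arXiv:2509.17996.

\end{thebibliography}

\end{document}
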